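\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\XX}{\mathfrak{X}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
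\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The \v{S}afarevi\v{c}-Tate group as a Galois module]{The \v{S}afarevi\v{c}-Tate group as a Galois module in cyclotomic $\Z_p$-extensions at supersingular primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11R23 (primary), 11G05, 11F67 (secondary)}
\keywords{supersingular reduction, \v{S}afarevi\v{c}-Tate group, $p$-adic $L$-function, Iwasawa theory}

\begin{abstract}
We classify the Galois modules formed by the \v{S}afarevi\v{c}-Tate groups of a weight two newform along the cyclotomic $\Z_p$-extension, at any odd good non-ordinary prime, up to errors killed by one element of the Iwasawa algebra. For $a_p=0$ there is a single class. For $a_p\neq0$ the class is equivalent to two data: $a_p$ up to sign, and the pair of $p$-adic $L$-functions up to one common factor. In this case the \v{S}afarevi\v{c}-Tate groups tell elliptic curves of analytic rank zero from those of analytic rank one, and Kobayashi's decomposition of the local points has no analogue.
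\end{abstract}

\maketitle

\section{Introduction}

A finite group with a Galois action has more to say than its order. For the \v{S}afarevi\v{c}-Tate groups of an elliptic curve along the cyclotomic $\Z_p$-extension, Mazur's theory \cite{mazur} accounts for both order and action when $p$ is ordinary, through a single torsion module over the Iwasawa algebra. At a supersingular prime no such module exists, and one has to ask separately how large these groups are and what they are.

Much is known about the first question. Kurihara \cite{kurihara} and Perrin-Riou \cite{pr03} found the growth pattern. Kobayashi \cite{kobayashi} for $a_p=0$, and Sprung \cite{sprungsha} in general, expressed it through the Iwasawa invariants of two modified Selmer groups and a universal term $q_n^\sharp$ or $q_n^\flat$. The main open problem about the order is whether the two $\mu$-invariants always vanish. Geng and Zhai \cite{gengzhai} prove this for all but finitely many $p$ (see also \cite{pasolturcas}), and He and Yan \cite{heyan} obtain the analytic vanishing for $p\leq 3$. We have not been able to settle that problem, and we prove no new case of it.

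This paper answers the second question, for the part of the group that Iwasawa invariants do not see. The term $q_n^{\sharp/\flat}$ is the same for all curves, so one might expect the Galois module responsible for it to be universal as well. We show that this is true when $a_p=0$ and false otherwise. When $a_p\neq0$, that module remembers the \emph{quotient} of the two $p$-adic $L$-functions.

To state this precisely, let $p$ be an odd prime, and fix embeddings of $\overline\Q$ into $\mathbb C$ and $\overline\Q_p$. Let $\Q_n$ be the layer of degree $p^n$ in the cyclotomic $\Z_p$-extension $\Q_\infty$, and put $\Gamma=\Gal(\Q_\infty/\Q)$. Let $f$ be a newform of weight two on $\Gamma_0(N)$ with $p\nmid N$ and Hecke field $K$. Let $\gp$ be the prime of $K$ given by our embedding, and let $A/\Q$ be an abelian variety attached to $f$ on which $\OO_K$ acts. We assume throughout that $a:=a_p(f)$ lies in $\gp$. The roots $\alpha,\beta$ of $Y^2-aY+p$ are distinct \cite{ce}, and we order them so that $0<\ord_p\alpha\leq\ord_p\beta<1$.

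Let $\OO$ be the ring of integers of a finite extension $\K$ of $\Q_p$ containing the Hecke fields and these roots for the forms under discussion. Put $\Lambda=\OO[[\Gamma]]$, and let $\QQ$ be its field of fractions. Our object of study is the sequence of finite $\Lambda$-modules
\[\Sha_n(f):=\bigl(\Sha(A/\Q_n)[\gp^\infty]/\mathrm{div}\bigr)\otimes_{\OO_{K,\gp}}\OO\qquad(n\geq1).\]
Since we divide by the maximal divisible subgroup, no finiteness assumption is needed.

\begin{definition}
Two sequences $(Y_n)$ and $(Y_n')$ of $\Lambda$-modules are \emph{isogenous} if there are a nonzero $c\in\Lambda$ and $\Lambda$-linear maps $Y_n\to Y_n'$ whose kernels and cokernels are all killed by $c$. The maps need not be compatible as $n$ varies.
\end{definition}

At an ordinary prime, the theorems of Mazur and Kato make $(\Sha_n(f))$ isogenous to zero. The isogeny class thus isolates what is new in the supersingular case.

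On the analytic side there are two $p$-adic $L$-functions $L_\alpha(f)$ and $L_\beta(f)$, see \cite{mtt}. The function $L_\alpha(f)$ is the power series on the open unit disc, of growth $O(\log^{\ord_p\alpha})$, whose value at a character $\chi$ of $\Gamma$ of order $p^m>1$ is
\begin{equation}\label{interpolation}
L_\alpha(f)(\chi)=\alpha^{-m-1}\,\tau(\overline\chi)\,L(f,\chi,1)/\Omega_f,
\end{equation}
and likewise for $\beta$. Here $\tau$ is the Gauss sum and $\Omega_f$ is a real period. (This differs from the convention of \cite{mtt} by $\chi\mapsto\overline\chi$.)

\begin{maintheorem}\label{main}
Let $f$ and $f'$ be newforms as above, of any levels prime to $p$. The sequences $(\Sha_n(f))$ and $(\Sha_n(f'))$ are isogenous if and only if one of the following holds.
\begin{enumerate}
\item[(i)] $a_p(f)=a_p(f')=0$.
\item[(ii)] The roots for $f'$ can be labelled so that $(\alpha',\beta')=\pm(\alpha,\beta)$, and there is one element $u\in\QQ^\times$ with
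\[L_{\alpha'}(f')=u\,L_\alpha(f)\qquad\text{and}\qquad L_{\beta'}(f')=u\,L_\beta(f).\]
\end{enumerate}
\end{maintheorem}

Sprung \cite{sprungpairs} writes $(L_\alpha,L_\beta)$ as a pair of bounded functions $(L^\sharp,L^\flat)$ times a matrix with nonzero determinant that depends only on $\alpha$ and $\beta$. So among forms with a given $a_p\neq0$, the point $[L^\sharp:L^\flat]\in\mathbb P^1(\QQ)$ is a complete invariant of the \v{S}afarevi\v{c}-Tate groups up to isogeny. This information is out of reach of the $\sharp/\flat$ main conjectures, which describe each of $L^\sharp$ and $L^\flat$ only up to a unit of its own. We use no main conjecture and no hypothesis on the image of Galois.

The proof recovers the $p$-adic $L$-functions by a simple recipe. Take elements $g_n\in\Lambda$ that annihilate $\Sha_n(f)$, divide by $\alpha^n$, and let $n\to\infty$. If $\ord_p\alpha=\ord_p\beta$, the limits span the plane $\QQ L_\alpha+\QQ L_\beta$ (Theorem \ref{limits}). It remains to find $L_\alpha$ and $L_\beta$ inside this plane, and that is possible exactly when $a_p\neq0$. We call this \emph{rigidity}.

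The invariant in the Main Theorem does vary, and it sees rational points.

\begin{corollary}\label{points}
Let $E$ and $E'$ be elliptic curves over $\Q$ with good supersingular reduction at $p$ and $a_p(E)=a_p(E')$. Suppose that $E$ has analytic rank zero and $E'$ has analytic rank one. Then their \v{S}afarevi\v{c}-Tate groups are isogenous if and only if $a_p(E)=0$.
\end{corollary}

For elliptic curves, $a_p\neq 0$ forces $p=3$. An example is the curve $E':y^2+y=x^3-x$ of conductor $37$, which has $a_3=-3$. For $E$ one can take any quadratic twist of $E'$ in which $3$ splits and which has $L(E,1)\neq0$. Such twists exist by \cite{fh}.

Rigidity also has a local consequence. Let $M_\infty$ be the module of points of the formal group in the local tower (Section \ref{local}). For $a_p=0$, Kobayashi writes $M_\infty$ as the sum of two submodules of infinite rank that meet in the points of the bottom layer. Sprung had to work without such a decomposition for $a_p\neq0$ and left its existence open, see \cite[Section 4.2]{sprungsha}. It does not exist, even in a weak form.

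\begin{corollary}\label{nodecomposition}
Let $a_p(f)\neq0$. Let $M^\sharp,M^\flat\subset M_\infty$ be $\Lambda$-submodules such that some nonzero $c\in\Lambda$ kills both $M^\sharp\cap M^\flat$ and $M_\infty/(M^\sharp+M^\flat)$. Then $M^\sharp$ or $M^\flat$ has finite rank over $\OO$.
\end{corollary}

The closest earlier work concerns Fitting ideals. Kurihara \cite{kurihara} described the Selmer group over $\Q_n$ by an ideal generated by two Mazur--Tate elements, when $L(E,1)/\Omega_E$ is a unit and under further hypotheses. See Pollack \cite{pollack05}, Kim--Kurihara \cite{kimkurihara} and Kataoka \cite{kataoka} for extensions. Our Proposition \ref{cyclic} is a coarse, unconditional form of this description, proved by their method. Passing to a limit after dividing by $\alpha^n$ goes back to Perrin-Riou's construction of arithmetic $p$-adic $L$-functions \cite{pr90}. Those results compute the Selmer groups from the $L$-functions. What is new here, as far as we know, is the passage in the opposite direction and the resulting classification.

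\medskip\noindent\textbf{Organization of Paper.}
Section \ref{local} constructs generators of the local points. Section \ref{ideas} derives the Main Theorem from the Rigidity Proposition \ref{rigidity}, which is proved in Section \ref{proofrigidity}. The last section proves the two corollaries and compares them with earlier work.

We do not know whether condition (ii) with $a_p\neq0$ forces $f=f'$. If it does, the \v{S}afarevi\v{c}-Tate groups in a single tower determine the newform.

\section{The Local Points}\label{local}

Choose a topological generator of $\Gamma$ and use it to identify $\Lambda$ with $\OO[[X]]$. Put $\Gamma_n=\Gal(\Q_n/\Q)$ and
\[\omega_n=(1+X)^{p^n}-1,\qquad \Phi_n=\omega_n/\omega_{n-1},\qquad \Lambda_n=\Lambda/\omega_n=\OO[\Gamma_n].\]
We write $g(\chi)$ for the value of $g\in\Lambda$ at a character $\chi$, and $g\mapsto g^\iota$ for the involution that inverts $\Gamma$. Let $\XX$ be the set of nontrivial characters of $\Gamma$ of finite order. ``Almost all'' means all but finitely many.

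Let $T=T_\gp A\otimes_{\OO_{K,\gp}}\OO$, $V=T\otimes\K$ and $W=V/T$. The determinant identifies $T$ with $\Hom(T,\OO(1))$. The residual representation is absolutely irreducible on $\Gal(\overline\Q_p/\Q_p)$ by \cite[Theorem 2.6]{edixhoven}. Hence $A$ has no $\gp$-torsion over any abelian extension of $\Q_p$.

Let $G$ be the $\gp$-component of the formal group of $A$ over $\Z_p$. Its Lie algebra is free of rank one over $\OO_{K,\gp}$, and we fix a basis. Let $k_n$ be the completion of $\Q_n$ at $p$, with maximal ideal $\gm_n$, and put
\[M_n=G(\gm_n)\otimes_{\OO_{K,\gp}}\OO,\qquad M_\infty=\bigcup_nM_n .\]
The logarithm embeds $M_n$ as a lattice in $k_n\otimes_{\Q_p}\K$. So each character of $\Gamma_n$ occurs exactly once in $M_n\otimes\overline\Q_p$.

For elliptic curves, the next proposition is due to Kobayashi \cite[Section 8]{kobayashi} and Sprung \cite[Section 2]{sprungmain}, following Perrin-Riou \cite{pr90}. We give a proof that allows coefficients.

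\begin{proposition}\label{generators}
There are points $c_n\in M_n$ for $n\geq0$, whose logarithms depend only on $a$ and $n$, such that for every $n\geq1$:
\begin{enumerate}
\item[(a)] $c_n$ and $c_{n-1}$ generate $M_n$ over $\Lambda$;
\item[(b)] $\Tr_{k_{n+1}/k_n}c_{n+1}=ac_n-c_{n-1}$;
\item[(c)] $\sum_{\sigma\in\Gamma_n}\overline\chi(\sigma)\log(\sigma c_n)=\tau(\overline\chi)$ for every $\chi$ of order $p^n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $R=\Z_p[[Z]]$, and let $\varphi$ be the substitution $Z\mapsto(1+Z)^p-1$, which lifts Frobenius. The Frobenius endomorphism of $A$ modulo $p$ is a root of $Y^2-aY+p$. So for any $\xi\in G(ZR)$, the point $(\varphi^2-a\varphi+p)\xi$ lies in $G(pZR)$, and its logarithm is divisible by $p$. We obtain an $\OO_{K,\gp}$-linear map
\[\delta=\tfrac1p(\varphi^2-a\varphi+p)\circ\log:\ G(ZR)\longrightarrow Z\,\OO_{K,\gp}[[Z]].\]
On the $j$-th graded pieces of the $Z$-adic filtrations, $\delta$ is multiplication by $1-ap^{j-1}+p^{2j-1}$. This is a unit, so $\delta$ is an isomorphism of filtered modules. From now on let $\xi=\delta^{-1}(Z)$.

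Let $\zeta_j=e^{2\pi i/p^j}$ and $\ell_j=\log\xi(\zeta_j-1)$. Then $\ell_0=0$, $\ell_1=\zeta_1-1$, and
\begin{equation}\label{recursion}
\ell_j=\zeta_j-1+\tfrac1p(a\ell_{j-1}-\ell_{j-2})\qquad(j\geq2).
\end{equation}
For $j\geq2$, the trace of $\ell_j$ to $\Q_p(\zeta_{j-1})$ is therefore $-p+a\ell_{j-1}-\ell_{j-2}$. Let $\varepsilon\in G(p\Z_p)$ be the point with logarithm $p/(p+1-a)$, and put $d_j=\xi(\zeta_j-1)+\varepsilon$. Then
\begin{equation}\label{trace}
\Tr_{\Q_p(\zeta_j)/\Q_p(\zeta_{j-1})}d_j=ad_{j-1}-d_{j-2}\qquad(j\geq2).
\end{equation}

Let $j\geq1$, and let $G_j$ be the group of points of $G$ over $\Z_p[\zeta_j]$. The map $h\mapsto\delta^{-1}(h)(\zeta_j-1)$ takes $Z\,\OO_{K,\gp}[[Z]]$ onto $G_j$, and it takes the multiples of a high power of $Z$ into $pG_j$. The polynomials $(1+Z)^b-1$ with $b\geq1$ span $Z\,\OO_{K,\gp}[Z]$. Since $\delta$ commutes with the substitution $Z\mapsto(1+Z)^b-1$, their images are the points $\xi(\zeta_j^b-1)$. By Nakayama's lemma, $G_j$ is generated by the conjugates of $d_0,\dots,d_j$. By (\ref{trace}), the conjugates of $d_j$ and $d_{j-1}$ suffice.

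Finally let $c_n$ be the trace of $d_{n+1}$ from $\Q_p(\zeta_{n+1})$ to $k_n$. This extension has degree prime to $p$, so (a) follows. Equation (\ref{trace}) gives (b), and (\ref{recursion}) gives (c).
\end{proof}

For $n\geq1$ put $c_{n,\alpha}=\alpha c_n-c_{n-1}$ and $c_{n,\beta}=\beta c_n-c_{n-1}$. By (a) and (b),
\begin{equation}\label{eigen}
(\alpha-\beta)M_n\subset\Lambda c_{n,\alpha}+\Lambda c_{n,\beta},\qquad
\Tr c_{n+1,\alpha}=\alpha c_{n,\alpha},\qquad \Tr c_{n+1,\beta}=\beta c_{n,\beta}.
\end{equation}

\begin{definition}
Let $\HH=\Hom_\OO(M_\infty,\OO)$, with $(\sigma y)(x)=y(\sigma^{-1}x)$. For $y\in\HH$ define
\[P_n^y:M_n\longrightarrow\Lambda_n,\qquad x\longmapsto\sum_{\sigma\in\Gamma_n}y(\sigma x)\sigma^{-1}.\]
For $\chi\in\XX$ of order $p^m$, put $t_y(\chi)=P_m^y(c_m)(\chi)$.
\end{definition}

The map $P_n^y$ is $\Lambda$-linear, and $P_n^{gy}=g^\iota P_n^y$ for $g\in\Lambda$. By Proposition \ref{generators}, the logarithm identifies $M_\infty$, and hence $\HH$, with modules that depend only on $a$. If $\chi$ has order $p^m$ with $1\leq m\leq n$, then $P_n^y(x)(\chi)=P_m^y(\Tr_{k_n/k_m}x)(\chi)$ and $P_m^y(c_{m-1})(\chi)=0$. So (\ref{eigen}) gives
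\begin{equation}\label{values}
P_n^y(c_{n,\alpha})(\chi)=\alpha^{n-m+1}t_y(\chi),\qquad P_n^y(c_{n,\beta})(\chi)=\beta^{n-m+1}t_y(\chi).
\end{equation}

\begin{lemma}\label{iwasawa}
The Tate pairing gives an isomorphism $\varprojlim_nH^1(k_n,T)\cong\HH$, and $X$ acts injectively on this module.
\end{lemma}

\begin{proof}
The Kummer image of $M_n$ is its own exact annihilator. Thus there are exact sequences of compact modules
\[0\to M_n\to H^1(k_n,T)\to\Hom(M_n,\OO)\to0,\]
compatible with corestriction. Since $\alpha$ and $\beta$ are not units, (\ref{eigen}) shows that $\Tr_{k_n/k_m}M_n$ tends to zero as $n\to\infty$. So $\varprojlim M_n=0$, which gives the isomorphism. The kernel of $X$ on $\varprojlim H^1(k_n,T)$ is a quotient of $H^0(\Q_p,T)=0$.
\end{proof}

\section{The Main Ideas}\label{ideas}

We begin with two formal remarks. If $c$ kills the kernel and cokernel of $\psi:Y\to Y'$, then $y'\mapsto c\,\psi^{-1}(cy')$ is a well-defined map $Y'\to Y$, and both composites are multiplication by $c^2$. So isogeny is an equivalence relation, and for isogenous sequences there is a nonzero $c\in\Lambda$ with
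\begin{equation}\label{ann}
c\Ann(Y_n)\subset\Ann(Y_n')\quad\text{and}\quad c\Ann(Y_n')\subset\Ann(Y_n)\quad\text{for all }n.
\end{equation}
Conversely, sequences of \emph{cyclic} modules that satisfy (\ref{ann}) are isogenous, by sending a generator to $c$ times a generator.

\subsection{Kato's zeta element makes the \v{S}afarevi\v{c}-Tate group cyclic}

Let $S$ be the set of places dividing $Np\infty$. Let $G_{S,n}$ be the Galois group of the maximal extension of $\Q_n$ unramified outside $S$, and put $\bH^i=\varprojlim_nH^i(G_{S,n},T)$. These are finitely generated $\Lambda$-modules, and by the usual descent we have
\begin{equation}\label{descent}
0\to\bH^1/\omega_n\to H^1(G_{S,n},T)\to\bH^2[\omega_n]\to0,\qquad \bH^2/\omega_n\cong H^2(G_{S,n},T).
\end{equation}

\begin{theorem}[Kato {\cite[Theorems 12.4 and 12.5]{kato}}, Rohrlich \cite{rohrlich}]\label{kato}
The module $\bH^2$ is torsion, and $\bH^1$ has rank one. There are $z=(z_n)\in\bH^1$ and $\kappa\in\K^\times$ such that, for every character $\chi$ of $\Gamma_n$,
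\[\sum_{\sigma\in\Gamma_n}\chi(\sigma)\exp^*(\sigma z_n)=\kappa\,L_{(p)}(f,\chi,1)/\Omega_f .\]
Here $L_{(p)}$ omits the Euler factor at $p$. The right side is nonzero for almost all $\chi\in\XX$.
\end{theorem}

Kato works over $\Z[1/p]$. Enlarging $\{p,\infty\}$ to $S$ changes $\bH^2$ by a finitely generated $\OO$-module. We have scaled his element to make it integral, and we write $\exp^*$ in the basis dual to our basis of the Lie algebra.

We view $z$ as an element of $\HH$ by Lemma \ref{iwasawa}. For $x\in M_m$ we have $z(x)=\Tr_{k_m/\Q_p}(\log x\cdot\exp^*z_m)$. Proposition \ref{generators}(c) then gives
\[t_z(\chi)=\kappa\,\tau(\overline\chi)L(f,\chi,1)/\Omega_f\qquad(\chi\in\XX).\]
No statement of this paper changes if $L_\alpha=L_\alpha(f)$ and $L_\beta=L_\beta(f)$ are both multiplied by $\kappa$, so we absorb $\kappa$ into them. Let $\theta_{n,\alpha},\theta_{n,\beta}\in\Lambda$ be lifts of $P_n^z(c_{n,\alpha})$ and $P_n^z(c_{n,\beta})$. By (\ref{interpolation}) and (\ref{values}), for every nontrivial character $\chi$ of $\Gamma_n$,
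\begin{equation}\label{theta}
\theta_{n,\alpha}(\chi)=\alpha^{n+2}L_\alpha(\chi),\qquad\theta_{n,\beta}(\chi)=\beta^{n+2}L_\beta(\chi).
\end{equation}

\begin{proposition}\label{cyclic}
Let $J_n=(\theta_{n,\alpha},\theta_{n,\beta},\omega_n/X)\subset\Lambda$. Then $(\Sha_n(f))$ is isogenous to $(\Lambda/J_n)$.
\end{proposition}

\begin{proof}
Let $\Sel_n\subset H^1(G_{S,n},W)$ be the Selmer group. Its local condition is $M_n\otimes\K/\OO$ at $p$, and zero at the other places above $S$. We have $\Sha_n(f)=\Sel_n/\mathrm{div}$. Put
\[I_n=P_n^z(M_n),\qquad B_n=\ker\bigl(P_n^z:M_n\otimes\K/\OO\to\Lambda_n\otimes\K/\OO\bigr).\]
Thus $B_n$ is the annihilator of $\Lambda z_n$ in $M_n\otimes\K/\OO$.

\emph{Step 1: localization $\Sel_n\to B_n$ is an isogeny.} By Poitou--Tate duality, the kernel of localization at $p$ on $\Sel_n$ is dual to a submodule of $H^2(G_{S,n},T)$. By (\ref{descent}) and Theorem \ref{kato}, it is killed by a nonzero element of $\Lambda$ independent of $n$. By the same duality, the image is the annihilator of $H^1(G_{S,n},T)$ in $M_n\otimes\K/\OO$, so it lies in $B_n$. The element $z$ is not torsion, since $t_z(\chi)\neq0$ for almost all $\chi$. Hence (\ref{descent}) provides a nonzero $c$ with $cH^1(G_{S,n},T)\subset\Lambda z_n$ for all $n$. The image then contains $c^\iota B_n$.

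\emph{Step 2: $(B_n)$ is isogenous to $(\Lambda_n/I_n)$.} As $I_n$ is free over $\OO$, there is an exact sequence
\[0\to(\ker P_n^z)\otimes\K/\OO\to B_n\to(\Lambda_n/I_n)_{\mathrm{tors}}\to0,\]
where the subscript denotes $\OO$-torsion. Choose $n_0$ so that $t_z(\chi)\neq0$ whenever $\chi$ has order greater than $p^{n_0}$. By (\ref{values}), $P_n^z$ is bijective on the $\chi$-components over $\overline\Q_p$ for all such characters of $\Gamma_n$. So $\omega_{n_0}$ kills both $\ker P_n^z$ and the torsion-free quotient of $\Lambda_n/I_n$.

\emph{Step 3.} We now have an isogeny $\Sel_n\to\Lambda_n/I_n$. The target is finitely generated over $\OO$, so this map kills the divisible part and induces an isogeny $\Sha_n(f)\to\Lambda_n/I_n$. If $\widetilde I_n\subset\Lambda$ is the preimage of $I_n$, then $XJ_n\subset\widetilde I_n$, and $(\alpha-\beta)\widetilde I_n\subset J_n$ by (\ref{eigen}). So $(\Lambda_n/I_n)$ and $(\Lambda/J_n)$ are isogenous.
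\end{proof}

\subsection{The annihilators converge to the $p$-adic $L$-functions}

A \emph{germ} is a function $\XX\to\mathbb C_p$, taken modulo functions of finite support. A nonzero element of $\Lambda$ has finitely many zeros, so the germs form a $\QQ$-vector space. By Theorem \ref{kato}, $L_\alpha$ and $L_\beta$ are nonzero at almost all $\chi$.

\begin{definition}
Let $Y=(Y_n)$ be a sequence of $\Lambda$-modules, and let $\varpi\in\K^\times$. Consider the functions $F$ on $\XX$ for which there are $g_n\in\Ann(Y_n)$ with
\[F(\chi)=\lim_{n\to\infty}\varpi^{-n}g_n(\chi)\quad\text{for all }\chi\in\XX.\]
We denote by $\PP_\varpi(Y)$ the $\QQ$-span of their germs.
\end{definition}

By (\ref{ann}), $\PP_\varpi(Y)$ depends only on the isogeny class of $Y$. We write $\PP_\varpi(f)$ when $Y=(\Sha_n(f))$.

\begin{theorem}\label{limits}
We have
\[\PP_\varpi(f)=\begin{cases}
0&\text{if }\ord_p\varpi<\ord_p\alpha,\\
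\QQ L_\alpha&\text{if }\ord_p\varpi=\ord_p\alpha<\ord_p\beta,\\
\QQ L_\alpha+\QQ L_\beta&\text{if }\ord_p\varpi=\ord_p\alpha=\ord_p\beta.
\end{cases}\]
\end{theorem}

\begin{proof}
By Proposition \ref{cyclic} we may take $Y_n=\Lambda/J_n$. If $g_n\in J_n$, then (\ref{theta}) gives $x_n,y_n\in\Lambda$ such that
\[\varpi^{-n}g_n=(\alpha/\varpi)^nx_nL_\alpha+(\beta/\varpi)^ny_nL_\beta\]
at the nontrivial characters of $\Gamma_n$. The two coefficients lie in the compact ring $\Lambda$, so they converge along a subsequence. The first tends to zero if $\ord_p\varpi<\ord_p\alpha$, and the second does if $\ord_p\varpi<\ord_p\beta$. This proves the inclusions from left to right.

If $\ord_p\varpi=\ord_p\alpha$, then $g_n=(\varpi/\alpha)^n\theta_{n,\alpha}$ lies in $J_n$ and yields the limit $\alpha^2L_\alpha$. The same applies to $\beta$.
\end{proof}

\subsection{The \v{S}afarevi\v{c}-Tate group thus knows their quotient: Main Theorem}

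Put $\rho=\beta/\alpha$. Then $\rho\neq1$, and $\rho=-1$ exactly when $a=0$. Let $s$ be the function on $\XX$ with $s(\chi)=m+1$ for $\chi$ of order $p^m$. By (\ref{interpolation}), we have $L_\alpha=\rho^sL_\beta$ on $\XX$.

\begin{proposition}[Rigidity Proposition]\label{rigidity}\
\begin{enumerate}
\item[(a)] Let $F_1,F_2$ be nonzero germs in $\QQ L_\alpha+\QQ L_\beta$ with $F_1=(\rho')^sF_2$, where $\rho'\in\K^\times$ and $\rho'\neq1$. Then $\rho'=\rho$ or $\rho'=\rho^{-1}$. If $\rho'=\rho\neq-1$, then $(F_1,F_2)=u(L_\alpha,L_\beta)$ for some $u\in\QQ^\times$.
\item[(b)] Suppose that $0<\ord_p\rho<1$. Let $\eta\in\OO^\times$ and $0\neq c\in\Lambda$. Suppose that for each $n\geq1$ there are $x_n,y_n\in\Lambda$ with
\[x_n(\chi)=\rho^{n-m}\bigl(\eta^mc(\chi)-y_n(\chi)\bigr)\]
for all $0\leq m\leq n$ and all $\chi$ of order $p^m$. Then $\eta=1$.
\end{enumerate}
\end{proposition}

We prove this in the next section.

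\begin{proof}[Proof of Main Theorem \ref{main}]
Primes denote objects attached to $f'$. Suppose first that the two sequences are isogenous. Then $\PP_\alpha(f')=\PP_\alpha(f)\neq0$, so $\ord_p\alpha'\leq\ord_p\alpha$ by Theorem \ref{limits}. By symmetry, $\ord_p\alpha'=\ord_p\alpha$.

It is enough to prove the identities in (ii) for germs. Indeed, after clearing denominators and multiplying by some $\omega_n$, the difference of the two sides is a power series of growth $o(\log)$ that vanishes at every character of finite order. Such a series is zero.

\emph{Case 1: $\ord_p\alpha=\frac12$.} By Theorem \ref{limits}, $L'_{\alpha'}$ and $L'_{\beta'}$ lie in $\QQ L_\alpha+\QQ L_\beta$. Proposition \ref{rigidity}(a) shows that $\rho'=\beta'/\alpha'$ equals $\rho^{\pm1}$. After exchanging $\alpha'$ and $\beta'$ if necessary, $\rho'=\rho$. As $\alpha\beta=p=\alpha'\beta'$, this means $(\alpha',\beta')=\pm(\alpha,\beta)$. If $\rho=-1$, then (i) holds. Otherwise the second assertion of Proposition \ref{rigidity}(a) gives (ii).

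\emph{Case 2: $\ord_p\alpha<\frac12$.} Theorem \ref{limits} gives $L'_{\alpha'}=uL_\alpha$ as germs, with $u\in\QQ^\times$. Put $\eta=(\alpha'/\alpha)^2=\rho/\rho'\in\OO^\times$. Then $L'_{\beta'}=u\eta^sL_\beta$, so we must show that $\eta=1$.

By (\ref{ann}) and Proposition \ref{cyclic}, there is a nonzero $b\in\Lambda$ with $bu\in\Lambda$ and $b\,\theta'_{n,\beta'}\in J_n$ for all $n$. As $\beta/\beta'$ is a unit, we can write
\[(\beta/\beta')^{n+2}\,b\,\theta'_{n,\beta'}\equiv x\,\theta_{n,\alpha}+y\,\theta_{n,\beta}\pmod{\omega_n/X},\]
with $x,y\in\Lambda$ depending on $n$. Fix $n_1$ so large that, at all characters of order greater than $p^{n_1}$, we have $L_\beta\neq0$ and $bL'_{\beta'}=bu\eta^sL_\beta$. Evaluate at $\chi$ of order $p^m$ with $n_1<m\leq n$, and divide by $\beta^{n+2}L_\beta(\chi)$. This gives
\[\eta^{m+1}(bu)(\chi)=\rho^{m-n-1}x(\chi)+y(\chi).\]
So Proposition \ref{rigidity}(b) applies with $c=\rho\eta\,\omega_{n_1}bu$, $x_n=\omega_{n_1}x$ and $y_n=\rho\,\omega_{n_1}y$, because for $m\leq n_1$ both sides of its hypothesis vanish. Hence $\eta=1$, and (ii) holds.

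\emph{Condition} (ii) \emph{is sufficient.} Write $u=g/g'$ with $g,g'\in\Lambda$. By (\ref{theta}), we have $g'\theta'_{n,\alpha'}\equiv\pm g\,\theta_{n,\alpha}$ modulo $\omega_n/X$, and likewise for $\beta$. So $gJ_n\subset J_n'$ and $g'J_n'\subset J_n$, and Proposition \ref{cyclic} applies.

\emph{Condition} (i) \emph{is sufficient.} This is in essence Pollack's factorization \cite{pollack03}. Let $a=0$, so that $\beta=-\alpha$ and $\alpha^2=-p$. Let $\vartheta_n\in\Lambda$ be a lift of $P_n^z(c_n)$. By (\ref{values}), its value at $\chi$ of order $p^m$ with $1\leq m\leq n$ is $\alpha^{n-m}t_z(\chi)$ if $n-m$ is even, and zero otherwise. Comparing values, we find
\[J_n=(\alpha\vartheta_n,\ \vartheta_{n+1},\ \omega_n/X).\]
Let $\Pi_n$ be the product of the $\Phi_j$ with $1\leq j<n$ and $j\not\equiv n\bmod2$. Then $\Pi_n\Pi_{n+1}=\omega_n/X$, and $\vartheta_n=\Pi_nh_n$ for some $h_n\in\Lambda$.

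If $1\leq m\leq n$ and $m\equiv n\bmod 2$, then $\vartheta_{n+2}(\chi)=-p\,\vartheta_n(\chi)$ and $\Pi_{n+2}(\chi)=p\,\Pi_n(\chi)\neq0$. So $h_{n+2}(\chi)=-h_n(\chi)$. For $i=0,1$, let $h^{(i)}\in\Lambda$ be a limit point of the elements $(-1)^{\lfloor n/2\rfloor}h_n$ with $n\equiv i\bmod2$. Then $\vartheta_n\equiv\pm\Pi_nh^{(i)}$ modulo $\omega_n/X$ for these $n$, and $h^{(i)}\neq0$ by Theorem \ref{kato}. Therefore
\[\alpha h^{(0)}h^{(1)}\cdot(\Pi_n,\Pi_{n+1})\subset J_n\subset(\Pi_n,\Pi_{n+1}).\]
Thus $(\Sha_n(f))$ is isogenous to $(\Lambda/(\Pi_n,\Pi_{n+1}))$, which does not depend on $f$.
\end{proof}

\section{Proof of the Rigidity Proposition}\label{proofrigidity}

Let $\pi$ be a uniformizer of $\OO$. For nonzero $g\in\Lambda\otimes\K$, let $\mu(g)$ be the largest integer with $g\in\pi^{\mu(g)}\Lambda$. Let $\lambda(g)$ be the order at $X=0$ of the reduction of $\pi^{-\mu(g)}g$ modulo $\pi$. Both parts of the proof rest on the following observation.

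\begin{lemma}\label{bounded}
Let $U\subset\Lambda\otimes\K$ be a $\K$-subspace of finite dimension. Then $\lambda$ is bounded on $U\setminus\{0\}$. If $m$ is large enough in terms of $U$, no nonzero element of $U$ vanishes at a character of order $p^m$.
\end{lemma}

\begin{proof}
The set $U\cap\Lambda$ is the unit ball of a norm on $U$, so it is a finitely generated $\OO$-module. Its image in $\Lambda/\pi$ is therefore finite, which bounds $\lambda$. If $g\neq0$ vanishes at a character of order $p^m$, it vanishes at all the conjugates of that character over $\K$. Weierstrass preparation then gives $\lambda(g)\geq[\K(\zeta_m):\K]$, and this degree tends to infinity with $m$.
\end{proof}

\subsection{Equal slopes: geometric progressions}

\begin{proof}[Proof of Proposition \ref{rigidity}(a)]
After multiplying $F_1$ and $F_2$ by a common nonzero element of $\Lambda$, we may write
\[F_1=xL_\alpha+yL_\beta,\qquad F_2=x'L_\alpha+y'L_\beta,\qquad x,y,x',y'\in\Lambda.\]
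For an integer $j$ put
\[g_j=\rho^jx+y-(\rho\rho')^jx'-(\rho')^jy'\in\Lambda\otimes\K .\]
Dividing the relation $F_1=(\rho')^sF_2$ by $L_\beta$ shows that $g_{s(\chi)}(\chi)=0$ for almost all $\chi\in\XX$. All the $g_j$ lie in the $\K$-span of $x,y,x',y'$. So Lemma \ref{bounded} shows that $g_j=0$ as a power series for all large $j$.

Geometric progressions with distinct nonzero ratios are linearly independent, even after finitely many terms are dropped. Since $\rho\neq1$ and $\rho'\neq1$, the only possible coincidences among the four ratios $\rho,\,1,\,\rho\rho',\,\rho'$ are $\rho'=\rho$ and $\rho\rho'=1$. If neither occurred, we would have $x=y=x'=y'=0$, contrary to $F_1\neq0$.

If $\rho'=\rho\neq-1$, then $1,\rho,\rho^2$ are distinct, and $g_j=y+\rho^j(x-y')-\rho^{2j}x'$. So $y=x'=0$ and $x=y'$, as claimed.
\end{proof}

The last step is where $a\neq0$ enters. For $a=0$ we have $\rho^2=1$, and only the difference $y-x'$ has to vanish.

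\subsection{Unequal slopes: a series of measures}

We now view $g\in\Lambda\otimes\K$ as a measure on $\Gamma$. For $\sigma\in\Gamma$, write $g[\sigma]_m$ for the mass of the coset $\sigma\Gamma^{p^m}$, and put $g[\sigma]_{-1}=0$. Fourier inversion gives
\begin{equation}\label{fourier}
\sum_{\chi\text{ of order }p^m}\overline\chi(\sigma)g(\chi)=p^mg[\sigma]_m-p^{m-1}g[\sigma]_{m-1}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{rigidity}(b)]
Put $w=p/\rho$, so that $\ord_pw>0$. Fix $n$, and put $h_m=\rho^{-m}(\eta^mc-y_n)$. By hypothesis, $\rho^{-n}x_n$ and $h_m$ agree at the characters of order $p^m$. Sum (\ref{fourier}) over $0\leq m\leq n$ and rearrange:
\[w^nx_n[\sigma]_n=w^n(\eta^nc-y_n)[\sigma]_n+\sum_{m=0}^{n-1}p^m(h_m-h_{m+1})[\sigma]_m .\]
Here
\[p^m(h_m-h_{m+1})=\rho^{-1}w^m\bigl((\rho-\eta)\eta^mc-(\rho-1)y_n\bigr).\]
Let $n\to\infty$ along a subsequence on which $y_n$ converges to some $y\in\Lambda$. All the masses of $x_n$, $y_n$ and $c$ lie in $\OO$, so we may pass to the limit term by term. We obtain, for every $\sigma\in\Gamma$,
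\begin{equation}\label{series}
\sum_{m\geq0}w^m\nu_m[\sigma]_m=0,\qquad\text{where }\nu_m=(\rho-\eta)\eta^mc-(\rho-1)y\in\Lambda .
\end{equation}

Suppose that $\eta\neq1$. Since $\rho-\eta$ is a unit and $c\neq0$, we have $\nu_0\neq\nu_1$. Let $\mu$ be the least $\mu$-invariant of a nonzero $\nu_m$. The sequence $(\nu_m)$ is periodic modulo $\pi^{\mu+1}$, so this minimum is attained for infinitely many $m$. All the $\nu_m$ lie in the span of $c$ and $y$. By Lemma \ref{bounded}, we can therefore choose $m\geq1$ with $\mu(\nu_m)=\mu$ and $\lambda(\nu_m)<p^{m-1}$.

Then $\pi^{-\mu}\nu_m$ is nonzero modulo $(\pi,\omega_{m-1})=(\pi,X^{p^{m-1}})$, so it gives unit mass to some coset $C$ of $\Gamma^{p^{m-1}}$. The $p$ cosets of $\Gamma^{p^m}$ inside $C$ cannot all have the same mass modulo $\pi$, because their masses add up to a unit. So there are $\sigma,\sigma'\in C$ with
\[\nu_m[\sigma]_m-\nu_m[\sigma']_m\in\pi^\mu\OO^\times .\]
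Subtract the equations (\ref{series}) for $\sigma$ and $\sigma'$. The terms of index less than $m$ cancel. The term of index $m$ generates the ideal $w^m\pi^\mu\OO$, and all later terms lie in $w^{m+1}\pi^\mu\OO$. So the difference is nonzero, which is a contradiction.
\end{proof}

\section{Relation to the work of Kobayashi and Perrin-Riou}

For $a=0$, Kobayashi's decomposition \cite[Section 8]{kobayashi} allows one to multiply the even and the odd layers of $M_\infty$ by two unrelated elements of $\Lambda$, up to an error at the bottom layer. These extra endomorphisms explain why case (i) of the Main Theorem contains only one class. Rigidity says that they disappear when $a\neq0$.

\begin{proof}[Proof of Corollary \ref{nodecomposition}]
For $x\in M_\infty$, write $cx=x^\sharp+x^\flat$ with $x^\sharp\in M^\sharp$ and $x^\flat\in M^\flat$, and put $e(x)=cx^\sharp$. This is a well-defined $\Lambda$-endomorphism of $M_\infty$. It equals $c^2$ on $M^\sharp$ and zero on $M^\flat$. It preserves $M_n=M_\infty[\omega_n]$, and it acts on the one-dimensional $\chi$-component of $M_\infty\otimes\overline\Q_p$ by a scalar $e(\chi)$.

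The element $P_n^z(e(c_{n,\alpha}))$ lies in $I_n$, and its value at a nontrivial character $\chi$ of $\Gamma_n$ is $\alpha^{n+2}e(\chi)L_\alpha(\chi)$. Since $(\Lambda_n/I_n)$ is isogenous to $(\Sha_n(f))$, the germ $eL_\alpha$ lies in $\PP_\alpha(f)$.

If $\ord_p\alpha<\ord_p\beta$, Theorem \ref{limits} shows at once that the germ $e$ lies in $\QQ$. If the slopes are equal, then $eL_\beta\in\PP_\alpha(f)$ by the same argument. Either the germ $e$ is zero, or Proposition \ref{rigidity}(a) applies to $(eL_\alpha,eL_\beta)$ with $\rho'=\rho\neq-1$. So $e\in\QQ$ in this case too.

It follows that $e(\chi)$ is either zero for almost all $\chi$, or nonzero for almost all $\chi$. In the first case only finitely many characters occur in $M^\sharp$, and in the second case only finitely many occur in $M^\flat$. That submodule is then contained in some $M_n$.
\end{proof}

Perrin-Riou \cite{pr93}, and later Kurihara and Pollack \cite{kuriharapollack}, observed that comparing the two supersingular $p$-adic $L$-functions detects a rational point. Corollary \ref{points} is the shadow of this in the \v{S}afarevi\v{c}-Tate group.

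\begin{proof}[Proof of Corollary \ref{points}]
If $a=0$, the Main Theorem gives an isogeny. Suppose that $a\neq0$ and that the sequences are isogenous. Then (ii) holds, with $(\alpha',\beta')=(\alpha,\beta)$ because $a'=a$. We identify the modules $M_\infty$ and $\HH$ of the two curves as in Section \ref{local}.

Write $u=g/g'$ with $g,g'\in\Lambda$, and put $y=(g')^\iota z'-g^\iota z\in\HH$. Then $t_y=0$. By (\ref{eigen}) and (\ref{values}), every element of $P_n^y(M_n)$ vanishes at the nontrivial characters of $\Gamma_n$. So $XP_n^y=0$ for all $n$, which means $X^\iota y=0$. By Lemma \ref{iwasawa}, $y=0$. Thus $z$ and $z'$ are linearly dependent over $\Lambda$ in $\HH$.

By the theorem of Gross--Zagier and Kolyvagin \cite{kolyvagin}, $E'(\Q)$ has rank one and $\Sha(E'/\Q)$ is finite. So the Selmer group of $V'$ is spanned by a rational point, and it injects into $H^1(\Q_p,V')$. The local groups $H^2(\Q_v,V')$ vanish, so Poitou--Tate duality gives $H^2(G_{S,0},V')=0$. By (\ref{descent}), the module $\bH^2/X$ attached to $E'$ is finite, and hence so is $\bH^2[X]$. By (\ref{descent}) again, the module $\bH^1$ attached to $E'$ contains an element $y'$ whose bottom class $y_0'$ is the Kummer class of a point of infinite order.

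Since $\bH^1$ has rank one, we get a relation $hz=h'y'$ in $\HH$ with $h,h'\in\Lambda$ nonzero. By Lemma \ref{iwasawa} we may cancel powers of $X$, and so assume that $h(0)$ and $h'(0)$ are not both zero.

Now restrict the relation to $M_0$. The functional $y'$ vanishes there, because local points pair trivially with each other. The functional $z$ does not, by Theorem \ref{kato} and $L(E,1)\neq0$. So $h(0)=0$ and $h'(0)\neq0$, and therefore $h'(0)y'\in X\HH$. Projecting to $H^1(\Q_p,T')$ by Lemma \ref{iwasawa}, we find that the localization of $y_0'$ is torsion. This is impossible for a point of infinite order.
\end{proof}

\begin{remark}
In analytic rank one, the value of $L_\alpha/L_\beta$ at the trivial character has a direct meaning. By Kobayashi's $p$-adic Gross--Zagier formula \cite{kobayashigz}, it equals
\[\frac{(1-\alpha^{-1})^2}{(1-\beta^{-1})^2}\cdot\frac{\langle P,P\rangle_\alpha}{\langle P,P\rangle_\beta},\]
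where $P$ is a rational point of infinite order and the brackets are the two $p$-adic heights. So for a given $a_p\neq0$, the finite Galois modules $\Sha_n$ determine the quotient of the two $p$-adic heights of $P$ exactly.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ce} R. Coleman and B. Edixhoven, \emph{On the semi-simplicity of the $U_p$-operator on modular forms}, Math. Ann. \textbf{310} (1998), 119--127.

\bibitem{edixhoven} B. Edixhoven, \emph{The weight in Serre's conjectures on modular forms}, Invent. Math. \textbf{109} (1992), 563--594.

\bibitem{fh} S. Friedberg and J. Hoffstein, \emph{Nonvanishing theorems for automorphic $L$-functions on $\mathrm{GL}(2)$}, Ann. of Math. \textbf{142} (1995), 385--423.

\bibitem{gengzhai} H. Geng and S. Zhai, \emph{On Greenberg's conjecture for elliptic curves}, arXiv:2612.29268.

\bibitem{heyan} W. He and X. Yan, \emph{Cusp distribution and $\ell$-divisibility of cyclotomic $L$-values}, arXiv:2612.21606.

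\bibitem{kataoka} T. Kataoka, \emph{Equivariant Iwasawa theory for elliptic curves}, Math. Z. \textbf{298} (2021), 1653--1725.

\bibitem{kato} K. Kato, \emph{$p$-adic Hodge theory and values of zeta functions of modular forms}, Ast\'erisque \textbf{295} (2004), 117--290.

\bibitem{kimkurihara} C.-H. Kim and M. Kurihara, \emph{On the refined conjectures on Fitting ideals of Selmer groups of elliptic curves with supersingular reduction}, Int. Math. Res. Not. (2021), 10559--10599.

\bibitem{kobayashi} S. Kobayashi, \emph{Iwasawa theory for elliptic curves at supersingular primes}, Invent. Math. \textbf{152} (2003), 1--36.

\bibitem{kobayashigz} S. Kobayashi, \emph{The $p$-adic Gross--Zagier formula for elliptic curves at supersingular primes}, Invent. Math. \textbf{191} (2013), 527--629.

\bibitem{kolyvagin} V. Kolyvagin, \emph{Euler systems}, in The Grothendieck Festschrift II, Birkh\"auser, 1990, 435--483.

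\bibitem{kurihara} M. Kurihara, \emph{On the Tate Shafarevich groups over cyclotomic fields of an elliptic curve with supersingular reduction I}, Invent. Math. \textbf{149} (2002), 195--224.

\bibitem{kuriharapollack} M. Kurihara and R. Pollack, \emph{Two $p$-adic $L$-functions and rational points on elliptic curves with supersingular reduction}, in $L$-functions and Galois representations, Cambridge Univ. Press, 2007, 300--332.

\bibitem{mazur} B. Mazur, \emph{Rational points of abelian varieties with values in towers of number fields}, Invent. Math. \textbf{18} (1972), 183--266.

\bibitem{mtt} B. Mazur, J. Tate and J. Teitelbaum, \emph{On $p$-adic analogues of the conjectures of Birch and Swinnerton-Dyer}, Invent. Math. \textbf{84} (1986), 1--48.

\bibitem{pasolturcas} V. Pa\c{s}ol and G. C. \c{T}urca\c{s}, \emph{Cyclotomic Iwasawa invariants of newforms and Greenberg's conjecture}, arXiv:2612.43980.

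\bibitem{pr90} B. Perrin-Riou, \emph{Th\'eorie d'Iwasawa $p$-adique locale et globale}, Invent. Math. \textbf{99} (1990), 247--292.

\bibitem{pr93} B. Perrin-Riou, \emph{Fonctions $L$ $p$-adiques d'une courbe elliptique et points rationnels}, Ann. Inst. Fourier \textbf{43} (1993), 945--995.

\bibitem{pr03} B. Perrin-Riou, \emph{Arithm\'etique des courbes elliptiques \`a r\'eduction supersinguli\`ere en $p$}, Experiment. Math. \textbf{12} (2003), 155--186.

\bibitem{pollack03} R. Pollack, \emph{On the $p$-adic $L$-function of a modular form at a supersingular prime}, Duke Math. J. \textbf{118} (2003), 523--558.

\bibitem{pollack05} R. Pollack, \emph{An algebraic version of a theorem of Kurihara}, J. Number Theory \textbf{110} (2005), 164--177.

\bibitem{rohrlich} D. Rohrlich, \emph{On $L$-functions of elliptic curves and cyclotomic towers}, Invent. Math. \textbf{75} (1984), 409--423.

\bibitem{sprungmain} F. Sprung, \emph{Iwasawa theory for elliptic curves at supersingular primes: a pair of main conjectures}, J. Number Theory \textbf{132} (2012), 1483--1506.

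\bibitem{sprungsha} F. Sprung, \emph{The \v{S}afarevi\v{c}-Tate group in cyclotomic $\Z_p$-extensions at supersingular primes}, J. Reine Angew. Math. \textbf{681} (2013), 199--218; arXiv:1106.1936.

\bibitem{sprungpairs} F. Sprung, \emph{On pairs of $p$-adic $L$-functions for weight-two modular forms}, Algebra Number Theory \textbf{11} (2017), 885--928.

\end{thebibliography}

\end{document}
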